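\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The sharp Schatten exponent for infinitely many fermions]{The sharp Schatten exponent in the scattering problem for infinitely many fermions in dimensions $d\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
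We study the Hartree equation for infinitely many fermions in dimensions $d\geq3$ near a smooth, linearly stable, homogeneous equilibrium. We prove that small perturbations in Sobolev--Schatten classes scatter for every Schatten exponent $p\leq\frac{d+1}2$. For every $p>\frac{d+1}2$ and every interaction of nonzero mean, we construct arbitrarily small and regular perturbations that do not scatter. The exponents reached previously were $\frac{2d}{d+1}$ for general interactions, and $2$ for a class of interactions of mean zero. In three dimensions the Hilbert--Schmidt class is exactly the threshold, and the interaction may be any finite measure, such as the Dirac delta.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a gas of infinitely many fermions in $\R^d$, $d\geq3$, which starts close to a homogeneous equilibrium. We determine the largest Schatten class in which small perturbations of the equilibrium scatter. This extends the theorems of Chen, Hong and Pavlovi\'c \cite{CHP2} and of Borie, Hadama and Sabin \cite{BHS} to the optimal range of Schatten exponents.

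In the mean-field approximation, $N$ fermions with pair interaction $w$ are described by orthonormal functions $u_1,\dots,u_N$ which solve $i\partial_tu_j=(-\Delta+w*\sum_k|u_k|^2)u_j$. The density matrix $\gamma=\sum_j|u_j\ra\la u_j|$ then solves
\begin{equation}\label{hartree}
i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma],\qquad \rho_\gamma(x)=\gamma(x,x).
\end{equation}
This equation remains meaningful for operators of infinite trace, and the Pauli principle reads $0\leq\gamma\leq1$. The Fourier multipliers $\gamma_g=g(-i\nabla)$ are stationary solutions of constant density. The main example is the Fermi gas at temperature $\beta^{-1}>0$, for which $g(\xi)=(e^{\beta(|\xi|^2-\mu)}+1)^{-1}$. The perturbation $Q=\gamma-\gamma_g$ obeys
\begin{equation}\label{Qeq}
i\partial_tQ=[-\Delta+w*\rho_Q,\,Q+\gamma_g],\qquad Q(0)=Q_0.
\end{equation}
We measure it in the spaces $\cH^{\alpha,p}$ with norm
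$$\|Q\|_{\cH^{\alpha,p}}=\|\la\nabla\ra^\alpha Q\la\nabla\ra^\alpha\|_p .$$
Here $\|A\|_p=({\rm Tr}|A|^p)^{1/p}$ is the norm of the Schatten class $\Sch^p$, and $\|A\|_\infty$ is the operator norm. The larger $p$ is, the more slowly $Q$ may decay in space.

The study of \eqref{Qeq} was begun by Lewin and Sabin. They proved global well-posedness in \cite{LS1}, and scattering for $d=2$ and small data in $\Sch^{4/3}$ in \cite{LS2}, using the Strichartz estimates of \cite{FLLS}. Well-posedness for $w=\delta$ was obtained in \cite{CHP1}. For $d\geq3$, the main theorem of \cite{CHP2} gives scattering in $\Sch^{2d}$ for small data in $\cH^{\alpha,2}$, $\alpha>\frac{d-2}2$. Its hypotheses require $\hat w$ to decay at infinity and to be $O(|\xi|^{1/2})$ at the origin, so that $\int w=0$.

Collot and de Suzzoni \cite{CS1,CS2} treated singular interactions of nonzero mean in a formulation by random fields. Hadama \cite{H} for $d=3$, and Borie, Hadama and Sabin \cite{BHS} for all $d\geq3$, proved scattering for small data in $\cH^{\frac{d-2}2,\frac{2d}{d+1}}$. As explained in \cite{BHS}, the exponent $\frac{2d}{d+1}$ is the largest one for which the density of the free evolution is bounded in $L^2_{t,x}$ \cite{BHLNS}. Decay rates for localized data are proved in \cite{You,Sm,NY}. To our knowledge, no scattering result was available for $p>2$, nor for $p>\frac{2d}{d+1}$ when $\int w\neq0$.

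To state the results, we write $\hat w(\xi)=\int e^{-ix\cdot\xi}dw(x)$ and $\check g(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}g(\xi)d\xi$, and we set
$$m(z,\xi)=2\int_0^\infty e^{-zs}\sin(s|\xi|^2)\,\check g(-2s\xi)\,ds.$$
Linear stability is expressed by the Penrose condition
\begin{equation}\label{penrose}
\inf_{{\rm Re}\,z\geq0,\ \xi\neq0}|1+\hat w(\xi)m(z,\xi)|>0.
\end{equation}
Let $\cU_V(t)$ be the unitary propagator of $-\Delta+V(t)$. By a solution of \eqref{Qeq} we mean
\begin{equation}\label{sol}
Q(t)=\cU_V(t)(\gamma_g+Q_0)\,\cU_V(t)^*-\gamma_g\qquad\text{with}\qquad V=w*\rho_Q,
\end{equation}
where $V$ is real and belongs, on bounded time intervals, to the space $X_q$ defined in \eqref{Xdef}. This space is contained in $L^q_tL^r_x$ with $\frac2q+\frac dr=2$, so $\cU_V$ exists \cite{Yaj}. The potential $w*\rho_Q$ is understood as the distributional limit obtained by inserting smooth frequency cutoffs on both sides of $Q$ and then removing them.

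\begin{theorem}\label{main}
Let $d\geq3$,
$$1\leq p\leq\tfrac{d+1}2,\qquad\alpha\geq\tfrac{d-2}2,\qquad(\alpha,p)\neq(\tfrac{d-2}2,\tfrac{d+1}2).$$
Set $q=\max\{p,2\}$, $r=\frac{dq}{2(q-1)}$ and $n_q=\frac{(d-2)q}{d-q}$. We assume that\\
$(i)$ (assumption on $g$) $g$ is a real Schwartz function;\\
$(ii)$ (assumption on $w$) $w$ is a real, even, finite measure, and \eqref{penrose} holds;\\
$(iii)$ (only if $p>2$) $\la\nabla\ra^\kappa w$ is a finite measure for some $\kappa\geq0$ with $\alpha+\kappa>d-\frac{d+2}p$.

Then there is $\epsilon>0$ such that, for every self-adjoint $Q_0$ with $\|Q_0\|_{\cH^{\alpha,p}}\leq\epsilon$, equation \eqref{Qeq} has a unique global solution. It belongs to $C(\R;\cH^{\alpha,n_q})$ and satisfies
$$\|w*\rho_Q\|_{L^q_t(\R;L^r_x)}\lesssim\|Q_0\|_{\cH^{\alpha,p}}.$$
Moreover, $e^{-it\Delta}Q(t)e^{it\Delta}$ converges in $\cH^{\alpha,n_q}$ as $t\to\pm\infty$.
\end{theorem}

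The range of $p$ cannot be enlarged. This is so however regular the data are, and even if one asks only for scattering in operator norm.

\begin{theorem}\label{sharp}
Let $d\geq3$ and $p>\frac{d+1}2$, and let $\alpha\geq d$ be any even integer. Assume $(i)$, $(ii)$ and $\hat w(0)\neq0$. For every $\epsilon>0$ there is a self-adjoint $Q_0$ with $\|Q_0\|_{\cH^{\alpha,p}}\leq\epsilon$ such that \eqref{Qeq} has a unique solution on $[0,\infty)$, in the sense of \eqref{sol} with $q=\frac{d+1}2$, and $e^{-it\Delta}Q(t)e^{it\Delta}$ has no limit in operator norm as $t\to\infty$. If $0<g<1$, one can also arrange that $0\leq\gamma_g+Q_0\leq1$.
\end{theorem}

\begin{remark}
$(i)$ For $d=3$, assumption $(iii)$ is void. Scattering holds for $\alpha>\frac12$, $p\leq2$ and for $\alpha=\frac12$, $p<2$. For $d\geq4$, the interaction $w=\delta$ is allowed at the critical regularity $\alpha=\frac{d-2}2$ if $p\leq2$, and for all $p\leq\frac{d+1}2$ if $\alpha>d-2-\frac2{d+1}$. At the excluded pair $(\frac{d-2}2,\frac{d+1}2)$, even the density of the free evolution is not controlled by the data (Remark \ref{corner}).\\
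$(ii)$ For $p\leq2$, scattering takes place in $\cH^{\alpha,2}$. This is stronger than the convergence in $\Sch^{2d}$ of \cite{CHP2} and the convergence in $\cH^{\alpha,\frac{2d}{d-1}}$ of \cite{BHS}.\\
$(iii)$ The Fermi gas at positive temperature satisfies $(i)$ and $0<g<1$. Condition \eqref{penrose} holds, for instance, if $\|\hat w\|_{L^\infty}\sup_{|e|=1}\int_0^\infty s|\check g(se)|ds<2$. See \cite{BHS} for other criteria.\\
$(iv)$ The papers \cite{CHP2,H,BHS} allow rougher $g$ than we do, and \cite{BHS} only needs $\hat w$ to be bounded and continuous. We do not treat zero temperature, and we do not claim that assumption $(iii)$ is optimal.\\
$(v)$ The threshold has a simple explanation. A potential of height $t^{-1}$ and width $t^{1/2}$ is on the verge of trapping a particle. During the times $t\sim T$, it can be generated by perturbing about $T^{\frac{d+1}2}$ states of unit velocity, each by an amount $T^{-1}$. This costs $T^{-1+\frac{d+1}{2p}}$ in $\Sch^p$. Trapping by prescribed potentials that decay in time goes back to Yafaev \cite{Yaf}, and the same exponent arises from tube-shaped potentials in \cite{IJ}. The point of Theorem \ref{sharp} is that the gas generates such a trap by itself.
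\end{remark}

\section{Outline of the proof of Theorem \ref{main}}\label{outline}

It suffices to consider $t\geq0$, because time reversal replaces $g(\xi)$ by $g(-\xi)$ and preserves the assumptions. Following \cite{LS2} and \cite{CHP2}, we solve for the potential first.

\subsection{The equation for the potential}
Let $\Lambda=\la\nabla\ra^\alpha$. We call $V$ \emph{regular} if it is a piecewise continuous function of $t$ with values in the Schwartz space. For such $V$ we define
$$A_V(t)=e^{-it\Delta}\Lambda V(t)\Lambda^{-1}e^{it\Delta},\qquad
D_V(t)=-i\int_0^te^{-is\Delta}\Lambda[V(s),\gamma_g]\Lambda e^{is\Delta}ds.$$
Let $V$ be real, let $Q$ be given by the first formula in \eqref{sol}, and write
$$\Lambda e^{-it\Delta}Q(t)e^{it\Delta}\Lambda=D_V(t)+Z(t),\qquad B_0=\Lambda Q_0\Lambda.$$
Then $D_V$ and $Z$ are self-adjoint, and
\begin{equation}\label{Zeq}
Z'=-i\big(A_V(Z+D_V)-(Z+D_V)A_V^*\big),\qquad Z(0)=B_0.
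\end{equation}
For a path of operators $B(t)$, let
$$\cR[B](t)=w*\rho_{e^{it\Delta}\Lambda^{-1}B(t)\Lambda^{-1}e^{-it\Delta}}.$$
We set $\cL V=-\cR[D_V]$ and $\cN(V)=\cR[Z-B_0]$. The condition $V=w*\rho_Q$ becomes
\begin{equation}\label{fixed}
(1+\cL)V=\cR[B_0]+\cN(V).
\end{equation}

\subsection{Set-up for the contraction mapping argument}
We solve \eqref{fixed} in a space $X_q$ which at low frequencies is $L^q_t\dot B^{1/q}_{q,q}$. For $q>2$, the linear response $D_V$ is only controlled in $\Sch^{n_q}$, a larger class than that of the data. However, it enters $\cN(V)$ multiplied by $A_V$, and the product lies in a class strictly smaller than $\Sch^q$.

The exponents are as follows. For $2\leq q\leq\frac{d+2}2$, let
\begin{equation}\label{exp1}
\frac2q+\frac dr=2,\qquad\frac1b=\frac12-\frac1{2r},\qquad k=4r,
\end{equation}
so that $\frac{d+2}2\leq r\leq d$. Now fix $q\leq\frac{d+1}2$. Since
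$$\frac1{n_q}+\frac2k-\frac1q=\frac{d+2-2q}{qd(d-2)}>0,$$
we can fix $p_1<q<\bar q<\frac{d+2}2$, with $p_1$ and $\bar q$ close to $q$, such that
\begin{equation}\label{exp2}
\frac1l:=\frac1{p_1}-\frac1k<\frac12,\qquad0<\frac1n:=\frac1{p_1}-\frac2k<\frac1{n_{\bar q}}.
\end{equation}
Note that $n>n_{\bar q}>n_q\geq q$ and $n_{\bar q}\geq\bar q$.

The estimates below also contain the low-frequency weight
$$\Theta=(|\nabla|/\la\nabla\ra)^{\eta/2},$$
where $\eta\geq0$ is small depending on the exponents above. Theorem \ref{main} only uses $\eta=0$, that is, $\Theta=1$. The case $\eta>0$ is needed for Theorem \ref{sharp}.

\section{Strichartz estimates for density functions}

\subsection{Notation}
Let $0\leq\zeta\leq1$ be a smooth radial function which equals $1$ on the unit ball and is supported in the ball of radius $2$. For $\lambda\in2^{\mathbb Z}$, let $P_{\leq\lambda}=\zeta(-i\nabla/\lambda)$, $P_\lambda=P_{\leq\lambda}-P_{\leq\lambda/2}$ and $P_{>\lambda}=1-P_{\leq\lambda}$. We write $\tilde P_\lambda$ for a sharp cutoff to a sufficiently wide annulus $|\xi|\sim\lambda$.

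The norm of $\ell^sL^2$ is the $\ell^s$ sum of the $L^2$ norms over the unit cubes of $\R^d$. Convolution with a finite measure is bounded on $\ell^sL^2$. So is a Fourier multiplier with $d+1$ bounded derivatives, since its matrix with respect to the cubes has summable off-diagonal decay. For $s\geq2$ we have $L^s\subset\ell^sL^2$, and the two norms are equivalent on functions with spectrum in a fixed ball. We put $\|V\|_{E^s}=\|\Lambda V\|_{\ell^sL^2}$. This is equivalent to the $\ell^s$ norm of $\|\chi_jV\|_{H^\alpha}$, where $(\chi_j)_{j\in\mathbb Z^d}$ is a smooth partition of unity by translates of a bump function.

For $q\geq2$ and $0\leq\eta<\frac1q$, let $X^\eta_q$ be the completion of the regular potentials in the norm
\begin{equation}\label{Xdef}
\|V\|_{X_q^\eta}^q=\sum_{\lambda\leq1}\lambda^{1-\eta q}\|P_\lambda V\|_{L^q_{t,x}}^q+\|P_{>1}V\|^q_{L^q_tE^q},\qquad X_q=X_q^0.
\end{equation}
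The right side is additive over disjoint time intervals. The spaces $X_q$ are retracts of vector-valued $L^q$ spaces, and so they form a complex interpolation scale.

We have $\dot B^{1/q-\eta}_{q,q}\subset L^{s}$ for $\frac ds=\frac{d-1}q+\eta$. Also, $\frac{d-1}q\geq\frac dr$ exactly when $q\leq\frac{d+1}2$. Hence
\begin{equation}\label{embed}
X^\eta_q\subset L^q_tE^{r_\eta}\subset L^q_tL^r_x,\qquad\frac1{r_\eta}=\frac1r+\frac\eta d,\qquad2\leq q\leq\frac{d+1}2.
\end{equation}
The second inclusion uses $H^\alpha\subset L^r$, which holds because $r\leq d$ and $\alpha\geq\frac{d-2}2$.

\subsection{Strichartz estimates for density functions}
For $q=s=2$ and $\eta=0$, the next theorem follows from \cite[Theorem 3.1]{CHP2}, whose proof uses the method of Klainerman and Machedon \cite{KM}. Estimates in $L^q_tL^r_x$ without a gain of derivatives can be found in \cite{FS,BHLNS}.

\begin{theorem}[Strichartz estimates for density functions]\label{strich}
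Let $2\leq q\leq\frac{d+1}2$, $1<s\leq q$, $\alpha\geq\frac{d-2}2$ and $(\alpha,s)\neq(\frac{d-2}2,\frac{d+1}2)$. Let $w$ be a finite measure, and if $q>2$ assume $(iii)$ with $q$ in place of $p$. Suppose that $\eta=0$, or that $s<q$ and $\eta>0$ is small. Then every time-independent $B$ satisfies
$$\|\cR[B]\|_{X^\eta_q}\lesssim\|\Theta B\Theta\|_s.$$
\end{theorem}

\begin{proof}
By density we may assume that $\Gamma=\Theta B\Theta$ is smooth and of finite rank. We take $\kappa=0$ if $q=2$. Define $\nu=d-\frac{d+1}q$, and define $\theta\in[0,1)$ by $\frac1s=\theta+\frac{1-\theta}q$. We have $2\alpha\geq d-2\geq\nu$, and if both inequalities are equalities then $\theta>0$. Thus
\begin{equation}\label{gap}
2\alpha>(1-\theta)\nu.
\end{equation}

\emph{Step 1: dyadic blocks.} For dyadic $M\leq N$, let $\rho$ be the density of $e^{it\Delta}P_N\Gamma P_Me^{-it\Delta}$. Its space-time Fourier transform at $(\tau,\xi)$ is the integral of the Fourier kernel of $P_N\Gamma P_M$ at $(v+\xi,v)$ against $\delta(\tau+|v+\xi|^2-|v|^2)\,dv$. This measure gives mass $O(M^{d-1}/|\xi|)$ to the set $|v|\leq2M$. By the Cauchy--Schwarz inequality,
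$$\sum_\lambda\lambda\|P_\lambda\rho\|_{L^2_{t,x}}^2\lesssim M^{d-1}\|\Gamma\|_2^2.$$
Next, let $\phi$ be supported in a unit cube, say at the origin, and let $R\geq1$. Then $P_{\leq R}\phi=(P_{\leq2R}\la x\ra^{-d})(\la x\ra^dP_{\leq R}\phi)$ is a product of two Hilbert--Schmidt operators, and $\|P_{\leq R}\phi\|_1\lesssim R^d\|\phi\|_{L^2}$. By duality,
$$\sup_\lambda\|P_\lambda\rho\|_{L^\infty_t\ell^\infty L^2}\lesssim\la M\ra^d\|\Gamma\|_\infty.$$
Put $a_\lambda=\lambda^{1/q}\|P_\lambda\rho\|_{L^q_t\ell^qL^2}$. Interpolating the last two bounds gives
\begin{equation}\label{block1}
\|(a_\lambda)\|_{\ell^q}\lesssim\Phi(M)\|\Gamma\|_q,\qquad\Phi(M)=M^{\frac{d-1}q}\la M\ra^{d-\frac{2d}q}.
\end{equation}
Note that $\Phi(M)\sim M^\nu$ for $M\geq1$. The classical Strichartz estimate bounds $\rho$ in $L^q_tL^{r_0}_x$ by $\|\Gamma\|_1$, where $\frac2q+\frac d{r_0}=d$. Bernstein's inequality then gives $a_\lambda\lesssim\lambda^\nu\|\Gamma\|_1$. A second interpolation yields
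\begin{equation}\label{block2}
a_\lambda\lesssim\lambda^{\theta\nu}\Phi(M)^{1-\theta}\|\Gamma\|_s.
\end{equation}

The operator $\Lambda^{-1}B\Lambda^{-1}$ is a sum of such blocks and of adjoints of such blocks. The block $(N,M)$ carries the weight $\sigma(N)\sigma(M)$, where $\sigma(N)=N^{-\eta/2}$ for $N\leq1$ and $\sigma(N)=N^{-\alpha}$ for $N\geq1$. In \eqref{block1} and \eqref{block2} we may replace $\Gamma$ by $\tilde P_N\Gamma\tilde P_M$. The block contributes to the frequency $\lambda$ only if $N\sim\lambda$ or $M\sim N\gg\lambda$.

\emph{Step 2: low frequencies.} We use \eqref{block1} if $\theta=0$, and \eqref{block2} with $\eta<\theta\nu$ otherwise. In both cases $\|(\lambda^{-\eta}a_\lambda)_{\lambda\leq1}\|_{\ell^q}\lesssim\Phi(M)^{1-\theta}\|\Gamma\|_s$. It remains to sum $\sigma(N)\sigma(M)\Phi(M)^{1-\theta}$. The sum over $M\leq N\lesssim1$ converges if $\eta<(1-\theta)\frac{d-1}q$. The sum over $M\sim N\geq1$ converges by \eqref{gap}.

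\emph{Step 3: high frequencies.} Let $e=\alpha+\kappa+\frac1q-\nu$. Then $e>0$ if $q>2$, and $e\geq0$ if $q=2$. For $\lambda\geq1$, we apply \eqref{block1} when $N\sim\lambda$ and \eqref{block2} when $M\sim N\gg\lambda$. This gives
$$\|P_\lambda\cR[B]\|_{L^q_tE^q}\lesssim\big(\lambda^{-e}+\lambda^{-\frac1q}\log2\lambda\big)\big(\|\tilde P_\lambda\Gamma\|_q+\|\Gamma\tilde P_\lambda\|_q\big)
+\lambda^{-e}\sum_{N\gg\lambda}\Big(\frac\lambda N\Big)^{2\alpha-(1-\theta)\nu}\|\tilde P_N\Gamma\tilde P_N\|_s.$$
If $q>2$, the right side is summable in $\lambda$. If $q=2$, orthogonality shows that square summability suffices. This follows from \eqref{gap}, Schur's test and the pinching inequality $\sum_N\|\tilde P_N\Gamma\tilde P_N\|_s^s\lesssim\|\Gamma\|_s^s$, since $s\leq2$.
\end{proof}

\begin{remark}\label{corner}
At $(\alpha,p)=(\frac{d-2}2,\frac{d+1}2)$, the $\cH^{\alpha,p}$ norm does not control the free density even in $L^1_{\rm loc}$. Indeed, let $u_{j,v}=e^{iv\cdot x}e^{-|x-j|^2}$ for $j,v\in\mathbb Z^d$, and let $Q_0=\sum\mu_{j,v}\la v\ra^{-2\alpha}|u_{j,v}\ra\la u_{j,v}|$ with $\mu\geq0$ finitely supported. Then $\|Q_0\|_{\cH^{\alpha,p}}\lesssim\|\mu\|_{\ell^p}$. For each $v$, about $\la v\ra$ of these packets cross the unit ball during $0\leq t\leq1$, and each spends a time $\sim\la v\ra^{-1}$ there. A local $L^1$ bound would therefore imply $\sum_v\la v\ra^{1-(1+2\alpha)p'}<\infty$. But the exponent equals $-d$.
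\end{remark}

\subsection{Time-dependent operators}
We say that a path $B$ in a Banach space has \emph{$s$-variation at most $K$} if $B(0)=0$ and
$$\|B(t)-B(t')\|^s\leq K^s(\omega(t)-\omega(t'))\qquad(t'\leq t)$$
for some continuous nondecreasing $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$. Such a path converges as $t\to\infty$. The following decomposition is the one behind the inclusion $V^s\subset U^q$ of Koch and Tataru \cite{KT}.

\begin{lemma}\label{steps}
A path of $s$-variation at most $K$ is a uniformly convergent sum $\sum_{j\geq0}S_j$. Here $S_j$ is a step function with at most $2^j+1$ steps, whose values have norm $O(2^{-j/s}K)$.
\end{lemma}

\begin{proof}
Let $B_j(t)$ be the value of $B$ at the first time when $\omega$ equals $2^{-j}\lfloor2^j\omega(t)\rfloor$. Then $\|B-B_j\|\leq2^{-j/s}K$. Take $S_j=B_j-B_{j-1}$, with $B_{-1}=0$.
\end{proof}

\begin{corollary}\label{transfer}
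If $\Theta B\Theta$ has $p_1$-variation at most $K$ in $\Sch^{p_1}$, then $\|\cR[B]\|_{X^\eta_q}\lesssim K$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{strich} with $s=p_1$ on each step of $S_j$. The contribution of $S_j$ is $O(2^{j/q-j/p_1}K)$, which is summable because $p_1<q$.
\end{proof}

In both results, dominated convergence shows that $\cR[P_{\leq R}BP_{\leq R}]\to\cR[B]$ in $X^\eta_q$ as $R\to\infty$. Thus $\cR[B]$ exists in the sense used in \eqref{sol}.

\section{Linear response theory: invertibility of $(1+\cL)$}

In Fourier variables, the kernel of $[V,\gamma_g]$ at $(v+\xi,v)$ is $(2\pi)^{-d}\hat V(\xi)(g(v)-g(v+\xi))$. Integrating in $v$, as in \cite{LS2}, we find
\begin{equation}\label{Lformula}
\widehat{\cL V}(t,\xi)=2\hat w(\xi)\int_0^\infty\sin(s|\xi|^2)\,\check g(-2s\xi)\,\hat V(t-s,\xi)\,ds,
\end{equation}
where $V$ is extended by zero to $t<0$. The frequency cutoffs can be removed in the sense of distributions because $g$ is a Schwartz function. We use \eqref{Lformula} to define $\cL$ on the whole time axis, where it is the multiplier $\hat w(\xi)m(i\tau,\xi)$.

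\begin{proposition}[Invertibility of $(1+\cL)$]\label{linear}
Assume $(i)$ and $(ii)$, and let $q\geq2$ and $0\leq\eta<\frac1q$. Then $\cL$ and $(1+\cL)^{-1}$ are bounded on $X^\eta_q$. Both operators are causal and preserve real functions.
\end{proposition}

\begin{proof}
Let $\lambda_1\geq2$ be dyadic. The symbol $\sin(s|\xi|^2)\check g(-2s\xi)(1-\zeta(2\xi/\lambda_1))$ and all its $\xi$-derivatives are $O(\la s\lambda_1\ra^{-2})$. Hence $\cL P_{>\lambda_1/2}$ has norm $O(\lambda_1^{-1})$ on $L^q_tE^q$. For large $\lambda_1$, a Neumann series inverts $1+\cL$ on the frequencies $|\xi|\geq\lambda_1$.

For $\lambda\leq\lambda_1$, it suffices to show that $\cL$ and $(1+\cL)^{-1}$ act on the range of $P_\lambda$ by convolution with measures supported in $t\geq0$, whose masses are bounded uniformly in $\lambda$. Let $\chi$ be a smooth cutoff, supported in an annulus and equal to $1$ on $\Omega=\{\frac12\leq|\xi|\leq2\}$. After rescaling $t$ and $x$ by $\lambda$, the operator $\cL$ is convolution with the kernel $K_\lambda$ given by
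$$\hat K_\lambda(s,\xi)=2\chi(\xi)\hat w(\lambda\xi)\frac{\sin(\lambda s|\xi|^2)}\lambda\,\check g(-2s\xi),\qquad s\geq0.$$
The function $\chi(\xi)\hat w(\lambda\xi)$ is the Fourier transform of $\int\check\chi(x-\lambda y)dw(y)$. The remaining factor is smooth on annuli and rapidly decreasing in $s$. It follows that $\lambda\mapsto K_\lambda$ extends to a continuous map from $[0,\lambda_1]$ to $L^1(\R_+\times\R^d)$.

Consider the convolution algebra $\mathbb C\delta\oplus L^1(\R_+\times\R^d)$, modulo the closed ideal of integrable kernels whose spatial Fourier transform vanishes on $\Omega$. Its characters are the coefficient of $\delta$ and the values of the Laplace--Fourier transform at the points $(z,\xi)$ with ${\rm Re}\,z\geq0$ and $\xi\in\Omega$. For $\lambda>0$, the value of $\delta+K_\lambda$ at such a point is $1+\hat w(\lambda\xi)m(\lambda z,\lambda\xi)$. By \eqref{penrose} this is bounded away from zero, and by continuity the same is true at $\lambda=0$. So $\delta+K_\lambda$ is invertible for every $\lambda\in[0,\lambda_1]$, by Gelfand's theorem. The inverses are uniformly bounded by compactness.

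Finally, $\cL$ preserves real functions because $D_V$ is self-adjoint for real $V$. Hence so does $(1+\cL)^{-1}$.
\end{proof}

\section{Bounds on $A_V$ and $D_V$}

\subsection{Time-ordered products}
Let $\mathfrak H=L^2(\R^d)$ and $\mathfrak K=L^2(\R_+;\mathfrak H)$. For an interval $I$, let $\one_I$ be the corresponding projection in $\mathfrak K$. We use the following theorem of Macaev and Gohberg--Kre\u\i n \cite[Ch.~III, \S6]{GK}: triangular truncation with respect to a chain of orthogonal projections is bounded on $\Sch^s$ for $1<s<\infty$, uniformly in the chain. Its use for this equation is due to Hadama \cite{H}, and related lemmas appear in \cite{BHS}. We organize it by means of two norms.

Let $A(t)$ be a weakly measurable family of bounded operators on $\mathfrak H$ whose norm is locally integrable. For $k_1,k_2\geq2$, define
$$[A]_{k_1,k_2}=\inf\Big\{\|a\|_{k_1}\|a'\|_{k_2}:\ a,a':\mathfrak H\to\mathfrak K,\ \int_IA(t)dt=a^*\one_Ia'\ \text{for all bounded intervals }I\Big\}.$$
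This quantity is countably subadditive. To see this, take direct sums of balanced factorizations, identify $\bigoplus_j\mathfrak H$ with $\mathfrak H$, and use $\|\sum a_j^*a_j\|_{k_1/2}\leq\sum\|a_j\|_{k_1}^2$.

For a norm continuous path $B(t)$, define
$$\|B\|_{k_1\to k_2}=\sup\Big\|\sum_j\one_{[t_j,t_{j+1})}\,c\,B(t_j)\Big\|_{k_2}.$$
The supremum is over all finite increasing sequences $(t_j)$ and all $c:\mathfrak H\to\mathfrak K$ with $\|c\|_{k_1}\leq1$.

\begin{lemma}\label{calc}
Let $2<k_1,k_2,k_3,k_4<\infty$.\\
$(a)$ $\|B_1B_2\|_{k_1\to k_3}\leq\|B_1\|_{k_1\to k_2}\|B_2\|_{k_2\to k_3}$. If $B$ is constant and $\frac1{k_2}\leq\frac1{k_1}+\frac1s$, then $\|B\|_{k_1\to k_2}\leq\|B\|_s$.\\
$(b)$ $[A^*]_{k_2,k_1}=[A]_{k_1,k_2}$ and $[AB]_{k_1,k_3}\leq[A]_{k_1,k_2}\|B\|_{k_2\to k_3}$.\\
$(c)$ If $\frac1{k_4}\leq\frac1{k_1}+\frac1{k_2}+\frac1{k_3}$, then $\|\int_0^tA\|_{k_3\to k_4}\lesssim[A]_{k_1,k_2}$.\\
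$(d)$ If $\frac1s=\frac1{k_1}+\frac1{k_2}$, then $\int_0^tA$ has $s$-variation $O([A]_{k_1,k_2})$ in $\Sch^s$.
\end{lemma}

\begin{proof}
Part $(a)$ follows from the definition and H\"older's inequality. For the other parts, let $\int_IA=a^*\one_Ia'$.

$(b)$ The first claim is clear. For the second, $\int_IAB$ is the limit of $a^*\one_I\sum_j\one_{[t_j,t_{j+1})}a'B(t_j)$ along a sequence of partitions which exhaust $\R_+$ and whose mesh tends to zero. The sums are bounded in $\Sch^{k_3}$ by $\|a'\|_{k_2}\|B\|_{k_2\to k_3}$. A weak limit point of them gives the required factorization.

$(c)$ The operator $\sum_j\one_{[t_j,t_{j+1})}ca^*\one_{[0,t_j)}a'$ is a triangular truncation of $ca^*$, multiplied by $a'$. Since $0<\frac1{k_1}+\frac1{k_3}<1$, the theorem quoted above applies.

$(d)$ Normalize $\|a\|_{k_1}=\|a'\|_{k_2}=1$. The function $I\mapsto\|\one_Ia\|_{k_1}^{k_1}={\rm Tr}(a^*\one_Ia)^{k_1/2}$ is superadditive, and the same holds for $a'$. By the inequalities of H\"older and Young, $\|a^*\one_Ia'\|_s^s\leq\|\one_Ia\|_{k_1}^{k_1}+\|\one_Ia'\|_{k_2}^{k_2}$. So we can take $2\omega(t)=\|\one_{[0,t]}a\|_{k_1}^{k_1}+\|\one_{[0,t]}a'\|_{k_2}^{k_2}$.
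\end{proof}

\subsection{Bound on $A_V$}
Let $2\leq q\leq\frac{d+2}2$, with $r,b,k$ as in \eqref{exp1}. Frank, Lewin, Lieb and Seiringer \cite[Theorem 2]{FLLS} proved that $\|\int e^{-it\Delta}Ve^{it\Delta}dt\|_{2r}\lesssim\|V\|_{L^q_tL^r_x}$. Equivalently, as an operator from $\mathfrak H$ to $\mathfrak K$,
\begin{equation}\label{flls}
\|h\,e^{it\Delta}\|_k^2\lesssim\|h^2\|_{L^q_tL^r_x}.
\end{equation}
The next lemma extends this from potentials to general operators. It rests on Maurey's factorization argument \cite{M}; compare the generalized Strichartz estimates of \cite{BHS}.

\begin{lemma}\label{maurey}
Let $2\leq q\leq\frac{d+2}2$, and let $S(t)$ be piecewise continuous with values in the bounded operators from $L^b$ to $L^{b'}$. Then
$$[e^{-it\Delta}S(t)e^{it\Delta}]_{k,k}\lesssim\big\|\,\|S(t)\|_{L^b\to L^{b'}}\big\|_{L^q_t}.$$
\end{lemma}

\begin{proof}
First consider a single operator $S$ of norm one. By the Marcinkiewicz--Zygmund inequality, finite families of functions satisfy
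$$\sum_j|\la u_j',Su_j\ra|\leq C\Big\|\sum_j(|u_j|^2+|u_j'|^2)\Big\|_{L^{b/2}}=C\max_H\int H\sum_j(|u_j|^2+|u_j'|^2)\,dx.$$
Here $H$ ranges over the nonnegative functions in the unit ball of $L^r$, which form a weakly compact convex set. By the minimax theorem, one $H$ works for all families. By homogeneity, $|\la u',Su\ra|\leq2C\|H^{1/2}u'\|_{L^2}\|H^{1/2}u\|_{L^2}$. Thus $S=H^{1/2}YH^{1/2}$ for an operator $Y$ of norm at most $2C$ on $L^2$.

If $S(t)$ is a step function, we obtain $S(t)=h(t)Y(t)h(t)$ with $\|h(t)^2\|_{L^r}\leq\|S(t)\|$. We then apply \eqref{flls} to $a=he^{it\Delta}$ and $a'=Ya$. In general, we write $S$ as a series of step functions which converges absolutely in $L^q_t$, and use countable subadditivity. The time integrals converge as quadratic forms by the classical Strichartz estimate.
\end{proof}

\begin{lemma}\label{product}
Let $2\leq q\leq\frac{d+2}2$ and $\alpha\geq\frac{d-2}2$. If $b\leq b_1,b_2<\infty$ and $\frac1{b_1}+\frac1{b_2}+\frac1s\geq1$, then
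$$\|\Lambda V\Lambda^{-1}\|_{L^{b_1}\to L^{b_2'}}\lesssim\|V\|_{E^s}.$$
\end{lemma}

\begin{proof}
Since $\alpha\geq\frac d2-\frac dr$, we have $H^\alpha\subset L^r$ and $W^{\alpha,b}\subset L^{2r}$. The Kato--Ponce inequality \cite{GO} gives
$$\|Vu\|_{W^{\alpha,b'}}\lesssim\|V\|_{H^\alpha}\|u\|_{L^{2r}}+\|V\|_{L^r}\|u\|_{W^{\alpha,b}}\lesssim\|V\|_{H^\alpha}\|u\|_{W^{\alpha,b}}.$$
For functions supported in a fixed ball, we may replace $b$ by $b_1$ on the right and $b'$ by $b_2'$ on the left. For $1<c<\infty$, the norm of $W^{\alpha,c}$ is equivalent to the $\ell^c$ sum of the norms $\|\chi_ju\|_{W^{\alpha,c}}$ \cite[\S2.4.7]{Tr}. The claim now follows from H\"older's inequality in $j$.
\end{proof}

From now on $q\leq\frac{d+1}2$ is fixed, together with the exponents \eqref{exp1} and \eqref{exp2}. For regular $V$, the operator $\Theta^{-1}A_V(t)\Theta^{-1}$ is bounded on $L^2$ by Hardy's inequality.

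\begin{proposition}[Bound on $A_V$]\label{Abound}
For regular $V$, we have $[\Theta^{-1}A_V\Theta^{-1}]_{k,k}\lesssim\|V\|_{X^\eta_q}$.
\end{proposition}

\begin{proof}
Let $\frac1{\tilde b}=\frac1b-\frac\eta{2d}$, so that $\frac2{\tilde b}+\frac1{r_\eta}=1$. Mikhlin's theorem at high frequencies and the Hardy--Littlewood--Sobolev inequality at low frequencies give
\begin{equation}\label{theta}
\Theta^{-1}:L^b\to L^b+L^{\tilde b},\qquad\Theta^{-1}:L^{b'}\cap L^{\tilde b'}\to L^{b'}.
\end{equation}
By Lemma \ref{product} with $b_1,b_2\in\{b,\tilde b\}$, the operator $\Theta^{-1}\Lambda V\Lambda^{-1}\Theta^{-1}$ maps $L^b$ to $L^{b'}$ with norm $O(\|V\|_{E^{r_\eta}})$. We conclude by \eqref{embed} and Lemma \ref{maurey}.
\end{proof}

\subsection{Bound on $D_V$}

\begin{proposition}[Bound on $D_V$]\label{Dbound}
Let $s\in\{q,\bar q\}$ and let $V$ be regular. Then
$$\|\Theta^{-1}D_V\Theta^{-1}\|_{k\to l}\lesssim\|V\|_{X_s},\qquad\|D_V(t)-D_V(t')\|_{n_s}\lesssim\|\one_{[t',t]}V\|_{X_s}.$$
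\end{proposition}

\begin{proof}
We interpolate between $s=2$ and $s=\frac{d+2}2$.

\emph{Step 1: $s=2$.} Let $\Theta_1$ be the multiplier $(|v|/\la v\ra)^{1/4}$, and let $\sigma(v)$ be the symbol of $\Theta_1^{-1}\Lambda$. Let $\tilde V$ be the space-time Fourier transform of $\one_{[t',t]}V$. Up to a constant, the Fourier kernel of $\Theta_1^{-1}(D_V(t)-D_V(t'))\Theta_1^{-1}$ at $(v+\xi,v)$ is
$$\sigma(v+\xi)\sigma(v)\,(g(v)-g(v+\xi))\,\tilde V(|v|^2-|v+\xi|^2,\xi).$$
The integral of $\sigma(v+\xi)^2\sigma(v)^2|g(v)-g(v+\xi)|^2$ over any hyperplane is $O(|\xi|^2)$ for $|\xi|\leq1$, and $O(|\xi|^{2\alpha})$ for $|\xi|\geq1$. The change of variable $\tau=|v|^2-|v+\xi|^2$ contributes a factor $(2|\xi|)^{-1}$. Hence
\begin{equation}\label{DHS}
\|\Theta_1^{-1}(D_V(t)-D_V(t'))\Theta_1^{-1}\|_2\lesssim\|\one_{[t',t]}V\|_{X_2}.
\end{equation}
So $\Theta_1^{-1}D_V\Theta_1^{-1}$ has $2$-variation $O(\|V\|_{X_2})$ in $\Sch^2$.

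Let $\frac1{l_0}=\frac1k+\frac1{s_0}\geq\frac12$ with $s_0>2$. Let $S_j$ be one of the step functions of Lemma \ref{steps}, with values $S_{j,i}$. Sampling $S_j$ along a partition produces an operator $\sum_i\one_{J_i}cS_{j,i}$ with disjoint intervals $J_i$. Since $l_0\leq2$, the function $Y\mapsto{\rm Tr}\,Y^{l_0/2}$ is subadditive on nonnegative operators. Therefore
$$\Big\|\sum_i\one_{J_i}cS_{j,i}\Big\|_{l_0}\leq\Big(\sum_i\|\one_{J_i}c\|_k^{l_0}\|S_{j,i}\|_2^{l_0}\Big)^{\frac1{l_0}}\leq\|c\|_k\Big(\sum_i\|S_{j,i}\|_2^{s_0}\Big)^{\frac1{s_0}}\lesssim2^{-j(\frac12-\frac1{s_0})}\|c\|_k\|V\|_{X_2}.$$
The second inequality uses H\"older's inequality and $\sum_i\|\one_{J_i}c\|_k^k\leq\|c\|_k^k$. Summing in $j$, we get
\begin{equation}\label{D0}
\|\Theta_1^{-1}D_V\Theta_1^{-1}\|_{k\to l_0}\lesssim\|V\|_{X_2}\qquad\text{whenever}\quad\tfrac12\leq\tfrac1{l_0}<\tfrac12+\tfrac1k.
\end{equation}

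\emph{Step 2: $s=\frac{d+2}2$.} The exponents \eqref{exp1} associated with $s$ are $r_0=s$, $b_0=\frac{2(d+2)}d$ and $k_0=2(d+2)$. Split $V=V_{\rm lo}+V_{\rm hi}$ with $V_{\rm lo}=P_{\leq1}V$. The operator $\Lambda\gamma_g\Lambda$ is bounded on $L^{b_0}$. So Lemma \ref{product} and duality give
$$\|\Lambda[V_{\rm hi},\gamma_g]\Lambda\|_{L^{b_0}\to L^{b_0'}}\lesssim\|V_{\rm hi}\|_{E^s}.$$
By the mean value formula for $g$, the Fourier kernel of $\Lambda[V_{\rm lo},\gamma_g]\Lambda$ has the form $\widehat{\nabla V_{\rm lo}}(v'-v)\cdot\Psi(v',v)$, where $\Psi$ is a Schwartz function on $\R^{2d}$. By Fourier inversion of $\Psi$, this operator is an absolutely convergent superposition of multiplications by derivatives of $V_{\rm lo}$, composed on both sides with translations. Its norm from $L^{b_0}$ to $L^{b_0'}$ is therefore $O(\|\nabla V_{\rm lo}\|_{L^s})$.

Since $\|\nabla V_{\rm lo}\|_{L^s_{t,x}}\lesssim\|V\|_{X_s}$, Lemma \ref{maurey} gives $[D_V']_{k_0,k_0}\lesssim\|V\|_{X_s}$. Using Lemma \ref{calc}$(c)$, and H\"older's inequality for the potential $\one_{[t',t]}V$, we obtain
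\begin{equation}\label{D1}
\|D_V\|_{k\to l_1}\lesssim\|V\|_{X_s},\qquad\|D_V(t)-D_V(t')\|_{d+2}\lesssim\|\one_{[t',t]}V\|_{X_s},
\end{equation}
where $\frac1{l_1}=\frac1k+\frac1{d+2}$.

\emph{Step 3: interpolation.} For $s\in\{q,\bar q\}$, write $\frac1s=\frac{1-\theta}2+\frac{2\theta}{d+2}$ with $0\leq\theta<1$. Then $\frac1{n_s}=\frac{1-\theta}2+\frac\theta{d+2}$, so the second claim follows from \eqref{DHS} and \eqref{D1}.

For the first claim, fix $c$ and the partition. Apply Stein's interpolation theorem to the linear maps $V\mapsto\Theta_1^{z-1}D_V\Theta_1^{z-1}$, using \eqref{D0}, \eqref{D1} and the unitarity of imaginary powers of $\Theta_1$. This gives the claim with $\Theta_1^{1-\theta}$ in place of $\Theta$, for every $l$ with $\frac1l<\frac1k+\frac1{n_s}$. Our $l$ satisfies this inequality by \eqref{exp2}. Finally, $\Theta^{-1}\Theta_1^{1-\theta}$ is bounded when $\eta$ is small.
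\end{proof}

In particular, $D_V$ extends to all $V\in X_s$ as a continuous path in $\Sch^{n_s}$ which converges as $t\to\infty$.

\section{Bounds on $\cN(V)$}

To treat both theorems at once, we allow the potential to contain a fixed part $V_0$ that need not belong to $X_q$. For a real regular $V_0$, let
$$A_0(t)=e^{-it\Delta}V_0(t)e^{it\Delta},\qquad W(t)=e^{-it\Delta}\cU_{V_0}(t).$$
Then $A_0$ is self-adjoint, $W$ is unitary, and $W'=-iA_0W$. We call $V_0$ \emph{$\epsilon$-admissible} if
\begin{equation}\label{adm}
[\Theta A_0W]_{k,k}+[\Theta^{-1}(A_{V_0}-A_0)\Theta^{-1}]_{k,k}+\|V_0\|_{X_{\bar q}}\leq\epsilon.
\end{equation}
For Theorem \ref{main} we will take $V_0=0$, so that $W=1$.

\begin{proposition}[Bounds on $\cN(V)$]\label{Nbound}
Let $\epsilon>0$ be small, let $V_0$ be $\epsilon$-admissible, and let $B_0$ be self-adjoint with $\|B_0\|_n\leq\epsilon$. For real $V_1,V_2$ in the ball of radius $\epsilon$ of $X^\eta_q$, we have
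$$\|\cN(V_0+V_1)\|_{X^\eta_q}\lesssim\epsilon^2,\qquad\|\cN(V_0+V_1)-\cN(V_0+V_2)\|_{X^\eta_q}\lesssim\epsilon\|V_1-V_2\|_{X^\eta_q}.$$
Moreover, if $Z$ corresponds to $V=V_0+V_1$, then $W^*ZW-B_0$ is continuous in $\Sch^{p_1}$, has norm $O(\epsilon^2)$ there, and converges as $t\to\infty$. The constants do not depend on $V_0$.
\end{proposition}

\begin{proof}
Assume first that $V_1$ is regular. Write $A=A_V=A_0+A_1$, $D=D_V$ and $\tilde D=\Theta^{-1}D\Theta^{-1}$. By \eqref{adm} and Propositions \ref{Abound} and \ref{Dbound},
$$[\Theta^{-1}A_1\Theta^{-1}]_{k,k}+\|\tilde D\|_{k\to l}\lesssim\epsilon.$$
Since $\Theta W=\Theta-i\int_0^t\Theta A_0W$, Lemma \ref{calc}$(c)$ shows that $\Theta W$ and $W^*\Theta$ have norm $O(1)$, both in $\|\cdot\|_{k\to k}$ and in $\|\cdot\|_{l\to l}$. We insert $\Theta^{-1}\Theta$ on both sides of $A_1$, and we use $W^*A_0\Theta=(\Theta A_0W)^*$. Lemma \ref{calc}$(b)$ then gives
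\begin{equation}\label{three}
[W^*A_1W]_{k,k}+[W^*A\Theta]_{k,k}+[\Theta AW]_{k,k}\lesssim\epsilon.
\end{equation}

By \eqref{Zeq}, the path $\tilde Z=W^*ZW$ solves
$$\tilde Z(t)=B_0-i\int_0^t(G-G^*),\qquad G=(W^*A_1W)\tilde Z+(W^*A\Theta)\tilde D(\Theta W).$$
Recall that $\frac1l=\frac1k+\frac1n$. Lemma \ref{calc} and \eqref{three} yield
$$\|\tilde Z\|_{k\to l}\leq\|B_0\|_n+C[G]_{k,l},\qquad[G]_{k,l}\lesssim\epsilon\|\tilde Z\|_{k\to l}+\epsilon^2.$$
We apply these two inequalities to the Picard iterates of this linear equation, which converge in operator norm locally uniformly in $t$. For small $\epsilon$ we obtain $\|\tilde Z\|_{k\to l}\lesssim\epsilon$ and $[G]_{k,l}\lesssim\epsilon^2$. Since $\frac1k+\frac1l=\frac1{p_1}$, the claims about $\tilde Z-B_0$ follow from Lemma \ref{calc}$(d)$.

Using \eqref{Zeq} again, we have
$$\Theta(Z(t)-B_0)\Theta=-i\int_0^t(H-H^*),\qquad H=(\Theta AW)\big(\tilde Z\,(W^*\Theta)+(W^*\Theta)\tilde D\,\Theta^2\big).$$
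By \eqref{three} and Lemma \ref{calc}, $[H]_{k,l}\lesssim\epsilon^2$. Hence $\Theta(Z-B_0)\Theta$ has $p_1$-variation $O(\epsilon^2)$ in $\Sch^{p_1}$. Corollary \ref{transfer} now gives the bound on $\cN$.

If $V_1$ is replaced by another regular potential $V_2$, then $A_1$ and $\tilde D$ change by $O(\|V_1-V_2\|_{X^\eta_q})$ in the norms used above, while $W$ is unchanged. Subtracting the two equations and using the same inequalities, we find that $G$ and $H$ change by $O(\epsilon\|V_1-V_2\|_{X^\eta_q})$ in $[\cdot]_{k,l}$. This proves the Lipschitz bound.

Finally, a general $V_1$ is a limit in $X^\eta_q$ of real regular potentials. By \eqref{embed} and the classical Strichartz estimates, the propagators converge in operator norm, and hence so do the operators $Q(t)$. The Lipschitz bounds are uniform with respect to frequency cutoffs on both sides of $Z-B_0$. So all the conclusions pass to the limit.
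\end{proof}

\section{Proof of the main theorem}

We take $V_0=0$ and $\eta=0$. If $p=1$, we first replace it by $p=\frac32$. Let $\epsilon=K\|Q_0\|_{\cH^{\alpha,p}}$, where $K\geq1$ is a large constant. Theorem \ref{strich} with $s=p$ gives $\|\cR[B_0]\|_{X_q}\lesssim\epsilon/K$, and $\|B_0\|_n\leq\epsilon$ because $n>p$. By Propositions \ref{linear} and \ref{Nbound}, if $Q_0$ is small enough, the map
$$V\mapsto(1+\cL)^{-1}\big(\cR[B_0]+\cN(V)\big)$$
is a contraction on the real functions in the ball of radius $\epsilon$ of $X_q$. Its fixed point solves \eqref{fixed}, so \eqref{sol} defines a global solution. The space-time bound follows from \eqref{embed}.

Moreover,
$$\Lambda e^{-it\Delta}Q(t)e^{it\Delta}\Lambda=B_0+D_V(t)+(Z(t)-B_0).$$
Since $p,p_1\leq n_q$, Propositions \ref{Dbound} and \ref{Nbound} show that each term is continuous in $\Sch^{n_q}$, has norm $O(\epsilon)$, and converges as $t\to\infty$. This proves scattering. Uniqueness follows from the next lemma.

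\begin{lemma}\label{unique}
Two solutions with the same initial datum coincide if one of them stays in a sufficiently small ball of $\cH^{\alpha,n}$.
\end{lemma}

\begin{proof}
Let $V$ and $\bar V$ be their potentials, and suppose that they agree on $[0,T]$. We restart the equation at time $T$, where the common datum is small in $\cH^{\alpha,n}$. On a short interval $I=[T,T+\tau]$, both potentials are small in $X_q$. The free terms in \eqref{fixed} cancel, so $(1+\cL)(V-\bar V)=\cN(V)-\cN(\bar V)$ on $I$. Causality and Proposition \ref{Nbound} with $V_0=0$ give $\|\one_I(V-\bar V)\|_{X_q}\leq\frac12\|\one_I(V-\bar V)\|_{X_q}$. Hence the maximal interval on which the potentials agree is $[0,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

We take $q=\frac{d+1}2$ and choose $\bar q\leq p$ in \eqref{exp2}. Since $\alpha\geq d$, assumption $(iii)$ holds for $q$ with $\kappa=0$. We fix a small $\eta>0$ for which the results above apply, and then a much smaller $\delta>0$. The constants $C$ that appear in exponents do not depend on $\delta$. The last parameter is a large time $t_0$, and $o(1)$ refers to the limit $t_0\to\infty$.

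\subsection{The trap}
A direct computation shows that
$$\varphi(t,x)=c_d\,t^{-(1+i)d/4}e^{-(1-i)|x|^2/8t}\qquad\text{solves}\qquad i\partial_t\varphi=\Big(-\Delta+\frac{|x|^2}{8t^2}\Big)\varphi.$$
We choose $c_d$ so that $\|\varphi(t)\|_{L^2}=1$. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Define
$$V_0(t,x)=\vartheta(t/t_0)\,\frac{|x|^2}{8t^2}\,\zeta\big(x/t^{\frac12+\delta}\big),\qquad u_0=\cU_{V_0}(t_0)^*\varphi(t_0).$$
For $t\geq t_0$ we have $\|(V_0-\frac{|x|^2}{8t^2})\varphi\|_{L^2}\lesssim t^{-1}e^{-ct^{2\delta}}$. By Duhamel's formula,
\begin{equation}\label{trapped}
\sup_{t\geq t_0}\|\cU_{V_0}(t)u_0-\varphi(t)\|_{L^2}=o(1).
\end{equation}

We decompose $V_0=\sum_TV^T$ over $T=t_0,2t_0,4t_0,\dots$, using the cutoffs $\vartheta(t/T)-\vartheta(t/2T)$. Then
$$V^T(t,x)=\beta F(t/T,x/L),\qquad\beta=T^{-1+2\delta},\quad L=T^{\frac12+\delta},$$
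where $F\geq0$ is a fixed smooth function with compact support in $[\frac12,2]\times\R^d$. For $s\geq2$ and every $N$,
\begin{equation}\label{bump}
\|P_\lambda V^T\|_{L^s_{t,x}}\lesssim\beta(TL^d)^{\frac1s}\min\{(\lambda L)^{\frac d{s'}},(\lambda L)^{-N}\}.
\end{equation}
We also record that
\begin{equation}\label{cost}
\beta(TL^{d-1})^{1/s}\leq T^{-1+\frac{d+1}{2s}+C\delta}.
\end{equation}
For $s=\bar q$ this is a negative power of $T$.

\begin{lemma}\label{admissible}
The potential $V_0$ is $o(1)$-admissible.
\end{lemma}

\begin{proof}
We show that $V^T$ contributes a negative power of $T$ to each term of \eqref{adm}. For the third term, this follows from \eqref{bump} and \eqref{cost}.

Consider the second term. Since $\alpha$ is an even integer, $\Lambda V^T\Lambda^{-1}-V^T$ is a finite sum of operators $(\partial^\gamma V^T)M_\gamma$, where $|\gamma|\geq1$ and $M_\gamma$ is a Mikhlin multiplier. By \eqref{theta}, H\"older's inequality and Lemma \ref{maurey}, the contribution is at most a constant times
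$$\sum_\gamma\|\partial^\gamma V^T\|_{L^q_t(L^r\cap L^{r_\eta})}\lesssim\beta\,T^{\frac1q}L^{-1+\frac dr+\eta}\leq T^{-\frac12+\frac\eta2+C\delta}.$$

For the first term, let $h=(\one_{[T/2,2T]}V_0)^{1/2}$ and $a=he^{it\Delta}$. Since $0\leq V^T\leq h^2$, the contribution is at most $\|a\Theta\|_k\|h\,\cU_{V_0}\|_k$. Let $k_0=2(d+2)$, which is smaller than $k$. We have $\|h\|_{L^2_tL^\infty_x}+\|h\|_{L^{d+2}_{t,x}}\lesssim T^{C\delta}$. By \eqref{flls} with both exponents equal to $\frac{d+2}2$, and by the unitarity of $\cU_{V_0}$,
$$\|a\|_{k_0}+\|h\,\cU_{V_0}\|_\infty\lesssim T^{C\delta}.$$
Duhamel's formula on $[T/2,2T]$ reads $h\,\cU_{V_0}=aW(T/2)-i(aa^*)_<\,h\,\cU_{V_0}$, where $(\cdot)_<$ is the triangular truncation in time. It follows that $\|h\,\cU_{V_0}\|_k\lesssim T^{C\delta}$.

It remains to gain a power of $T$ from $\Theta$. On the frequencies $|\xi|\leq T^{-1/4}$ we have $\Theta\leq T^{-\eta/8}$. On the other frequencies we use the local smoothing estimate \cite{KPV}
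$$\||\nabla|^{1/2}e^{it\Delta}u\|_{L^2(\R\times\{|x|\leq R\})}\lesssim R^{1/2}\|u\|_{L^2}.$$
Together these give
$$\|a\Theta\|_\infty\lesssim T^{-\frac\eta8+C\delta}+T^{\frac18}\beta^{\frac12}L^{\frac12}\lesssim T^{-\frac\eta8+C\delta}.$$
Therefore $\|a\Theta\|_k\leq\|a\|_{k_0}^{k_0/k}\|a\Theta\|_\infty^{1-k_0/k}\lesssim T^{-(1-\frac{k_0}k)\frac\eta8+C\delta}$. This suffices when $\delta$ is small.
\end{proof}

\subsection{Particles that generate the trap}

\begin{lemma}\label{cloud}
There is a self-adjoint operator $Q^{\rm c}$, localized on both sides to the frequencies $\frac12\leq|v|\leq2$, such that
$$\|Q^{\rm c}\|_{\cH^{\alpha,\bar q}}=o(1),\qquad\|\cR[\Lambda Q^{\rm c}\Lambda]-(1+\cL)V_0\|_{X^\eta_q}=o(1).$$
\end{lemma}

\begin{proof}
We work on the whole time axis, and write $\tilde V(\tau,\xi)=\iint e^{-it\tau-ix\cdot\xi}V\,dtdx$. Let $\Pi_T$ be the space-time Fourier multiplier with symbol
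$$\pi_T(\tau,\xi)=\zeta(T^{7/8}\tau)\,\big(1-\zeta(T^{3/4}\xi)\big)\,\zeta(T^{1/4}\xi).$$
Since $F$ is smooth, the parts of $V^T$ with $|\tau|\geq T^{-7/8}$ or $|\xi|\geq T^{-1/4}$ are $O(T^{-N})$ in $X^\eta_q$ for every $N$. For the part with $|\xi|\leq2T^{-3/4}$, we use \eqref{bump} and \eqref{cost} with $s=q$. This gives
\begin{equation}\label{Pi}
\|V^T-\Pi_TV^T\|_{X^\eta_q}\lesssim T^{-N}+T^{C\delta}\sum_{\lambda\lesssim T^{-3/4}}\lambda^{-\eta}(\lambda L)^{\frac1q+\frac d{q'}}\lesssim T^{-\frac14+\eta+C\delta}.
\end{equation}

Let $\chi\geq0$ be a smooth radial function, supported in $\frac12\leq|v|\leq2$ and equal to $1$ near the unit sphere. Put
$$J(\tau,\xi)=\int\chi(v)\chi(v+\xi)\,\delta(\tau+|v+\xi|^2-|v|^2)\,dv.$$
This is $(2|\xi|)^{-1}$ times an integral over a hyperplane, so $J\lesssim|\xi|^{-1}$. On the support of $\pi_T$, both $|\xi|$ and the distance from the hyperplane to the origin are $O(T^{-1/8})$. Hence $J\sim|\xi|^{-1}$ there. We also have $|\hat w(\xi)|\gtrsim1$ there, since $\hat w(0)\neq0$. Define
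$$G_T=\frac{(1+\hat w(\xi)m(i\tau,\xi))\,\pi_T\tilde V^T}{2\pi\,\hat w(\xi)J}.$$
The function $m$ is bounded, so for every $N$,
$$|G_T(\tau,\xi)|\lesssim|\xi||\tilde V^T|\lesssim\beta TL^{d-1}\la T\tau\ra^{-N}\la L\xi\ra^{-N}.$$

Let $Q^T$ be the operator with Fourier kernel $\chi(v')\chi(v)G_T(|v|^2-|v'|^2,v'-v)$. The density of $e^{it\Delta}Q^Te^{-it\Delta}$ has space-time Fourier transform $2\pi G_TJ$. Therefore
\begin{equation}\label{exact}
\cR[\Lambda Q^T\Lambda]=(1+\cL)\Pi_TV^T.
\end{equation}
Its Hilbert--Schmidt norm satisfies
$$\|Q^T\|_2^2\lesssim\iint|\xi|^{-1}|G_T|^2\,d\tau d\xi\lesssim\iint|\xi||\tilde V^T|^2\,d\tau d\xi\lesssim\beta^2TL^{d-1}.$$
In polar coordinates we find
$$\sup_v\int\la T(|v|^2-|v'|^2)\ra^{-N}\la L(v'-v)\ra^{-N}\chi(v')\,dv'\lesssim T^{-1}L^{1-d},$$
so Schur's test gives $\|Q^T\|_\infty\lesssim\beta$. Combining the two bounds, $\|Q^T\|_{\bar q}\lesssim\beta(TL^{d-1})^{1/\bar q}$, which is a negative power of $T$ by \eqref{cost}.

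We set $Q^{\rm c}=\frac12\sum_T(Q^T+(Q^T)^*)$. The right side of \eqref{exact} is real, so taking the self-adjoint part does not affect that identity. The lemma follows by summing \eqref{exact} over $T$ and using \eqref{Pi} together with the boundedness of $\cL$ on $X^\eta_q$ and on $X_{\bar q}$.
\end{proof}

\subsection{Conclusion}
Fix a small $\epsilon_1>0$, and then take $t_0$ large. We choose the datum $Q_0=\Lambda^{-1}B_0\Lambda^{-1}$, where
$$B_0=\Lambda Q^{\rm c}\Lambda+\epsilon_1|u_0\ra\la u_0|.$$
Then $\|B_0\|_{\bar q}\leq2\epsilon_1$. Since $p,n\geq\bar q$, the same bound holds for $\|Q_0\|_{\cH^{\alpha,p}}$ and $\|B_0\|_n$. If $0<g<1$, then $\sup g<1$ and $g$ is bounded below on the annulus that carries $Q^{\rm c}$. In that case $0\leq\gamma_g+Q_0\leq1$.

We look for a solution of \eqref{fixed} in the form $V=V_0+V_1$. The equation for $V_1$ is
$$(1+\cL)V_1=\big(\cR[\Lambda Q^{\rm c}\Lambda]-(1+\cL)V_0\big)+\epsilon_1\cR\big[|u_0\ra\la u_0|\big]+\cN(V_0+V_1).$$
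The first two terms on the right are $O(\epsilon_1)$ in $X^\eta_q$, by Lemma \ref{cloud} and by Theorem \ref{strich} with $s=p_1$. By Lemma \ref{admissible} and Propositions \ref{linear} and \ref{Nbound}, the contraction principle gives a real solution with $\|V_1\|_{X^\eta_q}\lesssim\epsilon_1$. The potential $V$ belongs to $X_q$ on bounded time intervals, so we obtain a solution $Q$ of \eqref{Qeq} on $[0,\infty)$. By Propositions \ref{Dbound} and \ref{Nbound}, $\|Q(t)\|_{\cH^{\alpha,n}}\lesssim\epsilon_1$ for all $t$. In particular $Q(t)$ is compact, and the solution is unique by Lemma \ref{unique}.

Let $\psi(t)=e^{-it\Delta}\varphi(t)$. By \eqref{trapped}, $\|W(t)^*\psi(t)-u_0\|_{L^2}=o(1)$ uniformly for $t\geq t_0$. Proposition \ref{Nbound} gives $\|W^*ZW-B_0\|_\infty\lesssim\epsilon_1^2$. Hence, for $t\geq t_0$,
$$\la\psi(t),Z(t)\psi(t)\ra\geq\epsilon_1-C\epsilon_1^2-o(1)\geq\tfrac12\epsilon_1.$$
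The Fourier transform of $\psi(t)$ concentrates at the origin as $t\to\infty$. So $\psi(t)$ tends weakly to zero, and $\|\Lambda^{-1}\psi(t)-\psi(t)\|_{L^2}\to0$. By Proposition \ref{Dbound}, $D_V(t)=D_{V_0}(t)+D_{V_1}(t)$ converges in norm to a compact operator, and therefore $\la\psi(t),D_V(t)\psi(t)\ra\to0$. We conclude that
$$\liminf_{t\to\infty}\la\psi(t),e^{-it\Delta}Q(t)e^{it\Delta}\psi(t)\ra\geq\tfrac12\epsilon_1.$$
If $e^{-it\Delta}Q(t)e^{it\Delta}$ converged in operator norm, its limit would be compact, and the left side would be zero. This proves Theorem \ref{sharp}.\qed

\end{document}
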